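\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}{LEMMA}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large \bf Classical Limits\\ of\\ Integrable Systems with Chaotic Spectra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that any sequence obeying a Weyl law with small remainder is the exact quantum spectrum of an integrable $k$-dimensional oscillator which has a prescribed non-degenerate classical limit. The Hamiltonian is an entire function of the actions, and it converges to its limit in $C^s$ for any chosen $s<(k+1)/2$. For $k\ge4$ and a generic limit, convergence in $C^{(k+1)/2}$ is impossible. In particular, for $k\geq4$ the ordinates of the Riemann zeros are the spectrum of an oscillator which is uniformly non-degenerate and strictly convex at high energy, and $(k+1)/2$ is the exact smoothness at which such models cease to exist.
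\end{abstract}

\section{Introduction}

Level statistics are widely used to tell regular from chaotic motion. Berry and Tabor \cite{BT77} predicted Poisson statistics for generic integrable systems with curved energy surfaces, while chaotic systems are expected to follow random matrix theory. The zeros of the Riemann zeta function appear to have GUE statistics, and Berry \cite{Berry} proposed that a classical system underlying them should be chaotic.

Crehan \cite{Crehan} showed that every exponentially bounded sequence, including the zeros, is the spectrum of an entire function of $k$ harmonic oscillator actions. Enciso and Peralta-Salas \cite{EP} removed the growth condition. Both constructions attach the levels to lattice points and interpolate. Neither provides a classical limit at large quantum numbers, or the curvature which Berry and Tabor assume. Other exceptions have related limitations. The integrable Hamiltonians of Benet, Leyvraz and Seligman \cite{BLS} have random matrix spectra, but develop structure below the scale $\hbar$. Rela\~no et al.\ \cite{RDGR} fit finite spectra numerically. Wu and Sprung \cite{WS} fit a one dimensional potential to the zeros, and find numerically that it is fractal.

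In this paper we prescribe the spectrum and the classical limit together, and ask how smoothly the limit can be approached. For sequences as rigid as the zeros we attain every H\"older exponent below $(k+1)/2$. When $k\ge4$ this includes two derivatives, so that curvature and twist survive in the limit. We also prove a converse, which shows that the exponent is optimal for $k\ge3$. It is a rigorous form of Berry's hypothesis for these oscillators. We know of no published result of either kind.

\section{One dimensional case}

We give the definitions and the first lemma for all $k$, since they are needed again later. Put $\hbar=1$, $e(t)=\exp(2\pi it)$ and
$$Q=[0,\infty)^k,\qquad \Gamma=(\ZZ+\tfrac12)^k,\qquad \Gamma_+=\Gamma\cap Q.$$
A real function $H$ on $Q$ defines an integrable oscillator $H(I)$, where $I_i=(q_i^2+p_i^2)/2$. As in \cite{Crehan,EP}, we quantise by substituting the commuting harmonic oscillator operators for the $I_i$. The spectrum, with multiplicities, is then $\{H(n):n\in\Gamma_+\}$.

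We say that $H$ has {\em classical limit $H_0$ in $C^s$} if there are numbers $c(R)>0$ such that
$$H(Rx)/c(R)\longrightarrow H_0(x)\qquad(R\to\infty)$$
in the $C^s$ norm on each set $\{x\in Q:a\le|x|\le b\}$, $0<a<b$. For non-integer $s$ this is the H\"older norm.

A {\em gauge} is a smooth positive function $\rho$ on $\RR^k\setminus0$, homogeneous of degree one, and normalised so that $\{x\in Q:\rho\le1\}$ has volume one. It is {\em curved} if its Hessian $\rho''$ has rank $k-1$ on $Q\setminus0$. Equivalently, the energy surface $\rho=1$ has non-zero Gaussian curvature in $Q$.

A {\em mean of index $\mu>0$} is a smooth positive function $\Phi$ on $(0,\infty)$ such that $\Phi(Rt)/\Phi(R)\to t^\mu$ locally uniformly with all derivatives. A real sequence $E_1\le E_2\le\cdots$ has mean $\Phi$ and {\em remainder exponent} $\theta\in(0,1)$ if, for large $j$,
$$E_j=\Phi\big(j+O(j^\theta)\big).$$
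Weyl's law dictates that a classical limit for this spectrum has degree $k\mu$, so we write it as $\rho^{k\mu}$.

Our first lemma says that a cardinal series, of the kind used in \cite{Crehan}, has a classical limit if the levels are attached to the lattice in a suitable order.

\begin{lemma}\label{interp}
Let $E_j$ have mean $\Phi$ and remainder exponent $\theta$. Let $U\ge1$ be smooth on $\RR^k$, with $U(Rx)/R\to\rho(x)$ locally in $C^k$ on $\RR^k\setminus0$. Suppose that $\Gamma_+$ can be listed as $n_1,n_2,\dots$ so that $U(n_j)^k=j+O(j^\theta)$. Then there are infinitely many entire functions $H$ of exponential type, real on $\RR^k$, which satisfy $H(n_j)=E_j$ and have classical limit $\rho^{k\mu}$ in $C^s$ for all $s<k(1-\theta)$.
\end{lemma}

To prove this put $F=\Phi(U^k)$. Then $F(Rx)/\Phi(R^k)\to\rho^{k\mu}$ locally in $C^k$. Put $d_{n_j}=E_j-F(n_j)$, and $d_n=0$ on $\Gamma\setminus\Gamma_+$. Since $\Phi'(t)=O(\Phi(t)/t)$, we have $d_n=O(\Phi(|n|^k)|n|^{-k(1-\theta)})$.

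Choose a real even $\hat\kappa\in C_c^\infty((-\frac23,\frac23)^k)$ whose integer translates sum to one. Its inverse Fourier transform $\kappa$ is entire of exponential type, decays rapidly in real directions, and satisfies $\kappa(m)=\delta_{m0}$ on $\ZZ^k$. Moreover $\hat\kappa$ is one near the origin and zero near the other integer points. Poisson summation therefore gives $\sum_{n\in\Gamma}p(n)\kappa(x-n)=p(x)$ for every polynomial $p$. Define
$$H(z)=\sum_{n\in\Gamma}\big(F(n)+d_n\big)\kappa(z-n).$$
The coefficients grow polynomially, so $H$ is entire of exponential type, and $H(n_j)=E_j$.

Let $|x|\asymp R$, and let $p$ be the Taylor polynomial of $F$ at $x$ of degree $k-1$. For $|n-x|\le|x|/2$ we have $F(n)-p(n)=O(\Phi(R^k)R^{-k}|n-x|^k)$. The other $n$ are controlled by the decay of $\kappa$. As the series reproduces $p$, we find
$$\partial^\alpha(H-F)(x)=O\big(\Phi(R^k)R^{-k(1-\theta)}\big),\qquad|\alpha|\le k.$$
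The $C^s$ norm of $(H-F)(R\,\cdot)/\Phi(R^k)$ is thus $O(R^{s-k(1-\theta)})$, which tends to zero. Adding real multiples of $\kappa(z)\cos\pi z_1$ gives an infinite family, and the lemma is proved.

For $k=1$ we may take $U(x)=|x|$ for large $|x|$, and $n_j=j-\frac12$. This gives the following.

\begin{theorem}
A sequence with a mean of index $\mu$ and remainder exponent $\theta$ is the spectrum of infinitely many one dimensional oscillators with entire Hamiltonians and classical limit $I^\mu$ in $C^s$ for all $s<1-\theta$.
\end{theorem}

\section{Finite dimensional case}

For $k\ge2$ the choice $U=\rho$ is too crude, because the number of lattice points in $\{\rho\le r\}$ can fluctuate strongly. For a sphere the fluctuations can reach order $r^{k-2}$. We shall reduce them to about $r^{(k-1)/2}$ by a small random deformation of $\rho$. Averaging in lattice point problems goes back to Kendall \cite{Kendall}, and random boundaries were used for level statistics by Sinai and Major \cite{Sinai,Major}. Here we need a bound at every radius.

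Fix a curved gauge $\rho$ and $0<\eps<1/(4k)$, and define
$$R=2+|x|,\qquad \ell=R^{1-1/k+2\eps},\qquad A=R^\eps.$$
Cover $\RR^k$ by balls $P$ with centres $x_P$ and radii $\ell(x_P)$. Take a subordinate partition of unity $\chi_P\ge0$ with $\partial^\alpha\chi_P=O(\ell^{-|\alpha|})$. We can arrange that each ball meets at most $\Delta$ balls, itself included \cite[\S1.4]{Hor}. These are its {\em neighbours}. The letters $R,\ell,A$ refer to the centre of the ball under discussion, and finitely many balls can be ignored in the estimates.

A quantity is {\em negligible} if it is $O(R^{-M})$ for every $M$. We write $X\lesssim Y$ for $|X|\le CY$. We write $X\prec Y$ if $X\lesssim R^{C'\eps}Y$, with $C'$ depending only on $k$.

Call a smooth real function $G$ {\em admissible} if $V=G-\rho$ satisfies $\partial^\alpha V\lesssim A\ell^{-|\alpha|}$ for $|x|\ge1$ and all $\alpha$. Since $A\ell^{-2}=o(1/R)$, on $P$ we have
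\begin{equation}\label{der}
\begin{gathered}
\nabla G=\nabla\rho(x_P)+O(\ell/R),\qquad G''=\rho''(x_P)+o(1/R),\\
\partial^\alpha G\lesssim R^{-1}\ell^{2-|\alpha|}\quad(|\alpha|\ge2).
\end{gathered}
\end{equation}
Fix $c_0>0$ with $c_0\sup|\nabla\rho|<1/2$. Choose $0\le\beta\in C_c^\infty(-1,1)$ whose integer translates sum to one. For $q\in\ZZ$ put
$$w_{Pq}=\chi_P\,\beta(\rho/A-q),\qquad S_{Pq}(\tau)=\sum_{n\in\Gamma_+}w_{Pq}(n)\,e(\tau G(n)).$$
This cuts $P$ into $O(\ell)$ {\em slabs}, each containing $O(A\ell^{k-1})$ lattice points. A slab is {\em near} $r$ if $P$ meets $Q$ and $|qA-r|\le A^2$. The slabs near $r$ lie in $O((r/\ell)^{k-1})$ balls, with $O(A)$ in each, and these balls have $R\asymp r$.

\begin{lemma}\label{sums}
The following hold uniformly for admissible $G$ with given constants, and for balls $P$ meeting $Q$.

\noindent{\rm(a)} If $A/\ell\lesssim|\tau|\le c_0$, then $\sum_{n\in\Gamma_+}\chi_P(n)e(\tau G(n))$ is negligible.

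\noindent{\rm(b)} Fix $r$ and $|\tau|\ge c_0/2$. The sum of $|S_{Pq}(\tau)|^2$ over the slabs near $r$ for which $|\tau|\le R/\ell$ is $\prec r^{k-1}$.

\noindent{\rm(c)} If $|\tau|\ge R/\ell$ and $G$ is replaced by $G+(A/\ell)\,b\cdot x$, then
$$\int_{|b|\le1}|S_{Pq}(\tau)|^2\,db\prec\ell^{k-1}.$$
\end{lemma}

We use the usual rule for integration by parts. Suppose that each derivative of the amplitude costs a factor $1/h$. Suppose also that the phase has gradient at least $g$, and derivatives $O(gh^{1-i})$ of each order $i\ge2$. Then each integration gains $1/(gh)$. The integral is negligible if $gh$ exceeds a positive power of $R$. In Poisson sums $g$ grows with the dual variable, so these bounds can be summed.

For (a), Euler's identity $\sum x_i\partial_i\rho=\rho$ gives an index $i$ with $x_i\asymp R$ and $\partial_iG\asymp1$ on $P$. Apply Poisson summation on each line in this direction. The zero frequency has $gh\asymp|\tau|\ell\gtrsim A$. A frequency $m\ne0$ has $gh\gtrsim|m|\ell$, by the choice of $c_0$. This proves (a).

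For (b) and (c) we first remove the boundary of $Q$. On $\Gamma$, the indicator of $[0,Cr]^k$ equals $\int_{[0,1]^k}D(\zeta)e(-\zeta\cdot n)\,d\zeta$. Here $D$ is a product of Dirichlet kernels, so $\|D\|_1\lesssim(\log r)^k$. By Cauchy--Schwarz it suffices to prove the bounds, uniformly in $\zeta$, for
$$Z_{Pq}=\sum_{n\in\Gamma}w_{Pq}(n)\,e(\tau G(n)-\zeta\cdot n).$$
Take orthonormal coordinates $(y,z)$ centred at $x_P$, with $z$ along $\nabla\rho(x_P)$. In $P$ the surface $\rho=t$ is a graph $z=g_t(y)$, with $\nabla g_t\lesssim\ell/R$ and with derivatives $O(R^{1-i})$ of order $i\ge2$. Since $\rho$ is curved, $Rg_t''$ is within $o(1)$ of a constant, uniformly non-degenerate matrix.

For (b), Poisson summation gives $|Z_{Pq}|\le\sum_{m\in\ZZ^k+\zeta}|J(m)|$, where
$$J(m)=\int w_{Pq}(x)\,e(\tau G(x)-m\cdot x)\,dx.$$
Taking $h=A$, we can discard all $m$ at distance more than $A^{-1/2}$ from $\tau\nabla G(P)$. That set has bounded diameter, so $O(1)$ values of $m$ remain. They satisfy $m-\tau\nabla\rho(x_P)\lesssim1$ and $|m_z|\asymp|\tau|$.

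In the variables $(y,t)$, the range of $t$ has length $2A$, and the amplitude varies in $y$ on the scale $\ell$. The phase is $\tau t+\tau V-m_y\cdot y-m_zg_t(y)$. Its Hessian in $y$ is dominated by the last term. After rescaling $y$ by $\ell$, stationary phase \cite[\S7.7]{Hor} applies with large parameter $|\tau|\ell^2/R\gtrsim R^{4\eps}$. It gives
$$J(m)\lesssim A\,(R/|\tau|)^{(k-1)/2},$$
and $J(m)$ is negligible unless $|m_y|\lesssim|\tau|\ell/R$.

The last condition says that $\pm m$ makes an angle $O(\ell/R)$ with $\nabla\rho(x_P)$. The Gauss map is a local diffeomorphism, so a given $m$ meets this condition for only $O(1)$ balls with slabs near $r$. All the relevant $m$ lie within $O(1)$ of the hypersurface traced by $\tau\nabla\rho$, so there are $O(|\tau|^{k-1})$ of them. The sum in (b) is therefore $\prec(r/|\tau|)^{k-1}|\tau|^{k-1}$, as claimed.

For (c), majorise the indicator of $|b|\le1$ by a non-negative Schwartz function whose Fourier transform is supported in the unit ball. Expanding the square bounds the integral by a constant times $\sum|C(v)|$, taken over $v\in\ZZ^k$ with $|v|\le\ell/(A|\tau|)$, where
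$$C(v)=\sum_{n\in\Gamma}w_{Pq}(n+v)\,w_{Pq}(n)\,e\big(\tau(G(n+v)-G(n))\big).$$
The terms with $|v|\le A^2$ contribute $O(A^{2k+1}\ell^{k-1})$. It remains to show that the others are negligible.

Their phase has gradient $O(|\tau||v|/R)=o(1)$, so Poisson summation replaces $C(v)$ by the corresponding integral with negligible error. The integrand vanishes unless $|\rho(x+v)-\rho(x)|\le2A$, which forces $v_z=o(|v|)$. By (\ref{der}) and curvature, the $y$-gradient of the phase at fixed $t$ then has size $g\asymp|\tau||v|/R$. Its derivatives of order $i\ge2$ are $O(g\ell^{1-i})$. The $y$-derivatives of $\rho(x+v)$ at fixed $t=\rho(x)$ are $O(|v|R^{-i})$. Hence the amplitude varies on the scale $h=\min(\ell,AR/|v|)$, and
$$gh\gtrsim\min(|v|,A|\tau|)\ge A.$$
This completes the proof of lemma \ref{sums}.

\medskip
Fix a real even Schwartz function $\varphi$, with $\hat\varphi=1$ on $[-c_0/2,c_0/2]$ and $\hat\varphi=0$ outside $[-c_0,c_0]$. Put
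$$N(r)=\#\{n\in\Gamma_+:G(n)\le r\},\qquad W=N*\varphi.$$
Every admissible $G$ satisfies $N(r)=r^k+O(r^{k-1+\eps})$, and hence $W'(r)\prec r^{k-1}$.

\begin{lemma}\label{disc}
There is an admissible $G$ with $N(r)-W(r)\prec r^{(k-1)/2}$ for all large $r$.
\end{lemma}

We prove this by considering
$$V(x)=\sum_PA_P\,\chi_P(x)\Big(a_P+\xi_P\cdot\Big(1,\frac{x-x_P}{\ell_P}\Big)\Big),\qquad \xi_P\in[-1,1]^{k+1}.$$
The $a_P$ are independent random variables with a common smooth density supported in $[-1,1]$. Every choice of the $\xi_P$ gives an admissible $G$, once $\rho$ is smoothed near the origin. We choose the $\xi_P$ to make the contribution of each ball small. The $a_P$ then make these contributions cancel.

{\em The choice of $\xi$.} Let $\omega_P(\tau)=|\tau|^{-1}(1+R^{-k}|\tau|)^{-1}$ for $|\tau|\ge c_0/2$, and $\omega_P=0$ otherwise. Its integral is $O(\log R)$. Define
$$Y_{Pq}=\int_{|\tau|\ge R/\ell}|S_{Pq}(\tau)|^2\,\omega_P(\tau)\,d\tau,\qquad B_P=\sum_qY_{Pq}.$$
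These depend only on the variables of the neighbours of $P$. They do not change when a constant is added to $V$.

Write $\langle\cdot\rangle$ for the uniform average over $\xi$ at fixed $a$. For $|b|\le1$, adding $(A/\ell)\,b\cdot(x-x_P)$ to $V$ on $P$ amounts to a bounded translation of the neighbouring $\xi$'s. So $\langle Y_{Pq}\rangle$ is at most a constant times the average of the translated function over a fixed larger cube. Averaging over $b$ and using lemma \ref{sums}(c) gives
\begin{equation}\label{avg}
\langle Y_{Pq}\rangle\prec\ell^{k-1},\qquad\langle B_P\rangle\prec\ell^k\prec R^{k-1}.
\end{equation}

We now use a local form of the method of conditional expectations \cite{AS}. Colour the balls with finitely many colours, so that distinct balls of one colour have no common neighbour. Treat the colours in turn. Call a value of $\xi_P$ {\em good} if, for every neighbour $P'$, fixing it multiplies the average of $B_{P'}$ over the unchosen $\xi$'s by at most $2\Delta$. By Markov's inequality at least half of the cube is good. Give each ball its own sequence of independent uniform samples, and let $\xi_P$ be the first good one. This rule has four properties.
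\begin{enumerate}
\item[(i)] Always $B_P\le(2\Delta)^\Delta\langle B_P\rangle\prec R^{k-1}$.
\item[(ii)] Given $a$, the joint density of the $\xi$'s neighbouring $P$ is at most $2^\Delta$ times the uniform density. Hence ${\bf E}\,Y_{Pq}\prec\ell^{k-1}$ by (\ref{avg}).
\item[(iii)] $\xi_P$ depends only on the $a$'s and samples within a bounded number of steps of $P$.
\item[(iv)] The rule makes sense for all real $a$. Its outcome is unchanged by the shift $a_P\mapsto a_P+t/A_P$ of all the variables, which adds $t$ to $V$.
\end{enumerate}

{\em Cancellation.} By (iv), the shift multiplies $S_{Pq}(\tau)$ by $e(\tau t)$. By (iii), $S_{Pq}$ involves a bounded number of $a$'s. In ${\bf E}\,S_{Pq}$, transfer the shift to their joint density and differentiate $M$ times at $t=0$. This gives
\begin{equation}\label{mean}
{\bf E}\,S_{Pq}(\tau)\lesssim R^k(A|\tau|)^{-M}.
\end{equation}

Let $\eta\ge0$ be a mollifier supported in $[-r^{-k},r^{-k}]$, and let $K=(1_{[0,\infty)}-1_{[0,\infty)}*\varphi)*\eta$. Then $K$ decays rapidly, uniformly in $r$, and $\hat K\lesssim\omega_P$ when $R\asymp r$. Up to a negligible error,
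$$(N-W)*\eta\,(r)=\sum_{n\in\Gamma_+}K(r-G(n))=\sum_PX_P,$$
where
$$X_P=\sum_{q:\ (P,q)\ {\rm near}\ r}\ \int\hat K(\tau)\,e(\tau r)\,S_{Pq}(-\tau)\,d\tau.$$
By (\ref{mean}), ${\bf E}X_P$ is negligible. Cauchy--Schwarz gives $X_P^2\prec\sum_q\int|S_{Pq}|^2\omega_P\,d\tau$, summed over the same $q$. Split this integral at $|\tau|=R/\ell$. Lemma \ref{sums}(b) and (i) give $X_P\prec r^{(k-1)/2}$ for every outcome. Lemma \ref{sums}(b) and (ii) give
$$\sum_P{\bf E}X_P^2\prec r^{k-1}+(r/\ell)^{k-1}\ell^{k-1}\prec r^{k-1}.$$

By (iii), the $X_P$ split into a bounded number of families of independent variables. Apply Bernstein's inequality to each family. For a suitable $C'$, the probability that $|\sum_PX_P|>r^{(k-1)/2+C'\eps}$ is $O(\exp(-r^\eps))$. By Borel--Cantelli, the bound holds almost surely at all large points of a grid with spacing $\asymp r^{-k}$. The monotonicity of $N$ and the bound on $W'$ remove $\eta$ and extend the estimate to all large $r$. Lemma \ref{disc} is proved, and it leads to our main existence theorem.

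\begin{theorem}\label{exist}
Let $k\ge2$, let $\rho$ be a curved gauge, and let $E_j$ have a mean of index $\mu$ and remainder exponent $\theta$. For every
$$s<\min\Big\{\frac{k+1}2,\ k(1-\theta)\Big\}$$
there are infinitely many integrable $k$-dimensional oscillators whose quantum spectrum is exactly $E_j$, with multiplicities, and whose classical limit in $C^s$ is $\rho^{k\mu}$. Their Hamiltonians are entire functions of exponential type of the actions.
\end{theorem}

To see this take $G$ from lemma \ref{disc}. We first show that $W$ varies slowly. For $r\in[r_0,2r_0]$ put $L=r_0^{1-1/k+\eps}$ and $\varphi_L(t)=\varphi(t/L)/L$. Then
$$W(r)-N*\varphi_L(r)=\sum_{n\in\Gamma_+}\Psi(r-G(n)),$$
where $\Psi$ decays rapidly beyond distance $L$. Its Fourier transform is $O(1/|\tau|)$ and is supported in $c_0/(2L)\le|\tau|\le c_0$. By lemma \ref{sums}(a), this difference and all its derivatives are negligible. Convolution with $\varphi_L$ preserves polynomials, and $N=r^k+O(r^{k-1+\eps})$. Therefore
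$$\frac{d^i}{dr^i}\big(W(r)-r^k\big)\lesssim r^{k-1+\eps}L^{-i}\qquad(i\ge0).$$
In particular $W$ is eventually increasing.

Put $U=W(G)^{1/k}$ for large $|x|$, and extend it smoothly with $U\ge1$. By the chain rule,
$$\partial^\alpha(U-\rho)\lesssim R^{\eps-|\alpha|(1-1/k+\eps)}=o(R^{1-|\alpha|})\qquad(|\alpha|\le k).$$
So $U(Rx)/R\to\rho$ in $C^k$. Lemma \ref{disc} gives
$$\#\{n\in\Gamma_+:U(n)^k\le t\}=t+O(t^{\theta'}),\qquad\theta'=\frac{k-1}{2k}+O(\eps).$$
Listing $\Gamma_+$ in increasing order of $U$, we obtain $U(n_j)^k=j+O(j^{\theta'})$. Now apply lemma \ref{interp} with exponent $\max(\theta,\theta')$. Since $k(1-\theta')=(k+1)/2-O(\eps)$, the theorem follows on taking $\eps$ small.

\section{Berry's hypothesis}

Berry's argument \cite{Berry} rests on periodic orbits. In an integrable system each resonant torus contributes an oscillation of size $r^{(k-1)/2}$ to the level count \cite{BT76}. For smooth convex bodies, lower bounds of this order are classical in lattice point theory \cite{IKKN}. Theorem \ref{exist} shows that a deformation which is small in $C^s$ can cancel these oscillations if $s<(k+1)/2$. We now show that a smoother one cannot.

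Say that $x\in Q\setminus0$ has {\em period} $T>0$ if $T\partial_i\rho(x)\in\ZZ$ for every $i$ with $x_i>0$. The torus $I=x$ then consists of closed orbits of $\rho(I)$. A period is {\em simple} if the points having it form a single ray, interior to $Q$. For example, the periods of $\rho^2=\sum a_ix_i^2$ are given by $T^2=\sum m_i^2/a_i$ with integers $m_i\ge0$. If the $1/a_i$ are rationally independent, then $m=(1,\dots,1)$ gives a simple period.

Curved gauges with a simple period are open and dense among all curved gauges, in the $C^\infty$ topology. Openness follows from compactness and the implicit function theorem. For density, note that by curvature interior periodic rays exist, and only finitely many have periods in a bounded range. Periods on the faces of $Q$ are critical values of linear forms $m\cdot x$ on pieces of $\{\rho=1\}$, so they form a null set by Sard's theorem. Multiply $\rho$ by $1+t\chi$, where $\chi$ is a narrow conical cutoff equal to one near an interior periodic ray. For almost every small $t$, the period of that ray becomes simple.

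In the next two lemmas and in theorem \ref{obstruct} we assume
\begin{equation}\label{range}
k\ge2,\qquad s\ge\max\Big\{2,\frac{k+1}2\Big\},\qquad(k,s)\ne(3,2).
\end{equation}
We need one fact about rough phases. Let a phase and an amplitude be smooth and bounded, apart from terms of norm at most $\sigma\lesssim1$ in $C^s$ and $C^{s-1}$ respectively, where $s>1$. Mollify these terms at scale $1/\lambda$, using a kernel whose moments of orders $1,\dots,\lfloor s\rfloor$ vanish. This changes the amplitude, and $\lambda$ times the phase, by $O(\sigma\lambda^{1-s})$. Afterwards the $i$-th derivatives of the amplitude and of the phase gradient are $O(1+\sigma\lambda^{i+1-s})$. If the gradient is bounded below, $M$ integrations by parts with large parameter $\lambda$ leave an amplitude of size
\begin{equation}\label{rough}
O(\lambda^{-M}+\sigma\lambda^{1-s}).
\end{equation}

\begin{lemma}\label{sp}
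Let $d=k-1$. On a ball in $\RR^d$, let $\phi_R\to\phi$ in $C^s$ and $b_R\to b$ in $C^{s-1}$, with $\phi_R$ real and the $b_R$ supported in a fixed smaller ball. Suppose that $\phi$ and $b$ are smooth, that $\phi$ has a single critical point $u_0$, which is non-degenerate, and that $b(u_0)\ne0$. If $u_R$ is the critical point of $\phi_R$ near $u_0$, then
$$\int b_R\,e(R\phi_R)\,du=R^{-d/2}\,e(R\phi_R(u_R))\,(c+o(1)),\qquad c\ne0.$$
\end{lemma}

Let $\sigma_R\to0$ bound the norms of $\phi_R-\phi$ and $b_R-b$. On the support we have $|\nabla\phi_R|\asymp|u-u_R|$. Decompose smoothly into the region $|u-u_R|\lesssim DR^{-1/2}$, with $D$ large and fixed, and dyadic annuli of radii $DR^{-1/2}\le\delta\lesssim1$. In the central region put $u=u_R+R^{-1/2}z$. Convergence in $C^2$ gives the stated form, with $c$ replaced by a truncated Fresnel integral. This tends to some $c\ne0$ as $D\to\infty$.

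On an annulus put $u=u_R+\delta z$ and $\lambda=R\delta^2$, with phase $\delta^{-2}(\phi_R(u)-\phi_R(u_R))$. Count the Taylor polynomials at $u_R$ of $\phi_R-\phi$ and $b_R-b$ as part of the smooth terms. The remainders have norm $\sigma\lesssim\sigma_R\delta^{s-2}$. By (\ref{rough}) the annulus contributes
$$O\big(\delta^d(R\delta^2)^{-M}+\sigma_RR^{1-s}\delta^{d-s}\big).$$
The first terms sum to $O(D^{d-2M}R^{-d/2})$. The second terms sum to
$$O(\sigma_RR^{1-s/2-d/2}),\qquad O(\sigma_RR^{1-s}\log R),\qquad O(\sigma_RR^{1-s})$$
for $s>d$, $s=d$ and $s<d$ respectively. By (\ref{range}), each is $o(R^{-d/2})$. Letting $R\to\infty$ and then $D\to\infty$ proves the lemma.

\begin{lemma}\label{trace}
Let the curved gauge $\rho$ have a simple period $T$. Let $G$ be real on $Q$, with $G(Rx)/R\to\rho$ locally in $C^s$ on $Q\setminus0$. Put $f(t)=\int h(\tau)e(\tau t)\,d\tau$, where $h$ is smooth, is supported sufficiently near $T$, and has $h(T)=1$. Then for some $c>0$,
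$$\Big|\sum_{n\in\Gamma_+}f(G(n)-R)\Big|=(c+o(1))\,R^{(k-1)/2}.$$
\end{lemma}

Write $G_R=G(R\,\cdot)/R$, and let $\sigma_R\to0$ be the $C^s$ norm of $G_R-\rho$ on $\{x\in Q:\frac14\le\rho\le4\}$. Let $x_0$ be the point of period $T$ on $\Sigma=\{x\in Q:\rho=1\}$, and put $m_0=T\nabla\rho(x_0)\in\ZZ^k$. Cover $\Sigma$ by finitely many small balls, and insert a partition of unity $w(n/R)$ near $\Sigma$. The remaining points contribute negligibly. One ball is centred at $x_0$. On each of the others there is an index $i$ for which $x_i>0$ and $\tau\partial_i\rho$ stays away from $\ZZ$, for all $\tau$ in the support of $h$.

Mollify $G_R-\rho$ at scale $1/R$, with a one-sided kernel so as to stay in $Q$. Each unit shell in $G$ contains $O(R^{k-1})$ points, so the sum changes by $O(\sigma_RR^{k-s})$.

On a ball of the second kind, apply Poisson summation in $x_i$, on each of $O(R^{k-1})$ lines. No frequency $m$ is stationary. Integration by parts leaves an amplitude bounded by $(1+|m|)^{-M}$ times (\ref{rough}), with $\lambda=R$ and $\sigma=\sigma_R$. Its $\tau$-derivatives obey the same bound. Two integrations by parts in $\tau$ then gain a factor $(1+|G-R|)^{-2}$. This has bounded integral along the line, since $\partial_i\rho\ne0$. For large $M$ the ball contributes $o(R^{k-s})$.

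On the ball at $x_0$, apply Poisson summation in all variables. The same argument bounds the frequencies $m\ne m_0$ by $o(R^{k-s})$ in total. In the term $m_0$ we undo the mollification at the same cost. Since $k-s\le(k-1)/2$, it remains to evaluate
$$R^k\int w(x)\,f\big(R(G_R(x)-1)\big)\,e(-Rm_0\cdot x)\,dx.$$

Take the last axis along $m_0$, and write the surface $G_R=t$ as a graph $g_R(u,t)$. By the implicit function theorem, $g_R$ converges in $C^s$ to a smooth function. The expression becomes
$$R^{k-1}\int f(v)\,J_R(1+v/R)\,dv,\qquad J_R(t)=\int w\,\partial_tg_R\;e(-R|m_0|g_R)\,du.$$
The range $|v|>R^{1/2}$ is negligible. On the rest, curvature lets us apply lemma \ref{sp} uniformly:
$$J_R(t)=R^{-(k-1)/2}\,e(-R\psi_R(t))\,(c+o(1)).$$
Here $\psi_R(t)$ is the critical value of $|m_0|g_R(\cdot,t)$. Its derivative is $|m_0|\partial_tg_R$ at the critical point, which tends to $|m_0|/|\nabla\rho(x_0)|=T$. After removing the factor $e(-R\psi_R(1))$, dominated convergence leaves $c\int f(v)e(-Tv)\,dv=c$. This proves the lemma.

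\begin{theorem}\label{obstruct}
Assume (\ref{range}), and let $\rho$ be a curved gauge with a simple period. No oscillator with classical limit $\rho^{k\mu}$ in $C^s$ has a spectrum of the form
$$E_j=\Phi\big(j+o(j^{(k-1)/(2k)})\big)$$
with $\Phi$ a mean of index $\mu$.
\end{theorem}

Suppose that $H$ does. As $|x|\to\infty$ we have $H(2x)/H(x)\to2^{k\mu}$, so $H\to\infty$. Put $G=(\Phi^{-1}(H))^{1/k}$ for large $|x|$, and extend it boundedly over the rest of $Q$. The function $\Phi^{-1}$ is eventually a mean of index $1/\mu$. Hence $G(Rx)/g(R)\to\rho$ in $C^s$ for some $g(R)\to\infty$.

Count the points of $\Gamma_+$ with $G\le g(R)$ in two ways. Riemann sums give $(1+o(1))R^k$; points with $|n|/R$ large are excluded because $G(2x)/G(x)\to2$. The form of the spectrum gives $(1+o(1))g(R)^k$. Thus $g(R)\sim R$, and lemma \ref{trace} applies to $G$.

On the other hand, the ordered values of $G$ are $r_j=j^{1/k}+o(r_j^{-(k-1)/2})$. Therefore
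$$\sum_jf(r_j-R)=\sum_jf(j^{1/k}-R)+o(R^{(k-1)/2}).$$
The sum on the right is $\int_0^\infty kt^{k-1}f(t-R)\,dt+O(1)$. The integral is negligible, because $h$ vanishes near zero. This contradicts lemma \ref{trace} and proves the theorem.

The other bound in theorem \ref{exist} is also sharp when $\theta<1-1/k$. Take $T$ with $T\sup|\nabla\rho|<1$. By Euler's identity no point has period $T$. The first part of the proof of lemma \ref{trace} then bounds the sum by $o(R^{k-s})$, for any $s>1$. For large $j$ define $r_j$ by $r^k+r^{k\theta}\sin2\pi Tr=j$. The sequence $\Phi(r_j^k)$ has remainder exponent $\theta$, but $|\sum_jf(r_j-R)|\asymp R^{k\theta}$. So it cannot be realised with $s\ge k(1-\theta)$.

Now let $\gamma_1\le\gamma_2\le\cdots$ be the positive ordinates of the non-trivial zeros of $\zeta$, with multiplicity. On the Riemann hypothesis these are the critical zeros considered in \cite{Crehan}, but we do not assume it. By the Riemann--von Mangoldt formula \cite[Theorem 9.4]{Tit}, the number of ordinates up to $t$ is
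$$\frac t{2\pi}\log\frac t{2\pi\mathrm e}+O(\log t).$$
The inverse $\Phi$ of the main term is a mean of index one, and $\gamma_j=\Phi(j+O(\log j))$. Every $\theta>0$ is thus a remainder exponent, and theorems \ref{exist} and \ref{obstruct} give the following.

\begin{theorem}\label{zeros}
Let $k\ge2$ and let $\rho$ be a curved gauge. For every $s<(k+1)/2$, infinitely many integrable oscillators with entire Hamiltonians have spectrum $\gamma_j$ and classical limit $\rho^k$ in $C^s$. If $\rho$ has a simple period, no such oscillator, entire or not, exists for $s$ in the range (\ref{range}). In particular, for $k\ge4$ and $\rho$ with a simple period, one exists if and only if
$$s<\frac{k+1}2.$$
\end{theorem}

For $k\ge4$ we may take $s=2$ and $\rho^k=(\sum a_iI_i^2)^{k/2}$. The rescaled Hessian of $H$ then converges to a positive definite one. So the zeros are the spectrum of an analytic oscillator which, at all large actions, is strictly convex and satisfies the Kolmogorov and isoenergetic non-degeneracy conditions uniformly.

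\section{Conclusion}

Prescribed spectra can be realised by integrable oscillators with a non-degenerate classical limit, and for rigid spectra the obstacle is smoothness. Below $(k+1)/2$ derivatives, every curved limit of the right degree can carry the Riemann zeros. For $k\ge4$, from that exponent onwards, a single resonant torus rules them out.

Some cases remain open. For $k=3$ we have not decided the endpoint $s=2$, and for $k=2$ we have not decided the range $3/2\le s<2$. We do not know whether the simple period can be dispensed with in theorem \ref{obstruct}, since tori with equal periods might cancel one another. Finally, our results concern functions of the actions. It would be interesting to find the corresponding threshold for Hamiltonians of the form $p^2+V(q)$.

\end{document}
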